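# The complexity of decentralized stochastic optimization on every network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many rounds a given network needs to find a stationary point of an average of smooth nonconvex functions from stochastic gradients. The bounds hold for every connected graph, every noise level and all randomized algorithms. They match up to a factor $O(\sqrt{\log\log n})$ in general, and up to universal constants on vertex-transitive graphs and in the worst case over graphs with a given spectral gap $\gamma$. The optimal transient time of a network is $n$ times the square of its typical distance, up to the square of the same factor. In terms of $\gamma$ it is $\Theta(n\gamma^{-1}\log^2(2+n\sqrt\gamma))$, so the known lower bound $n/\gamma$ is not attainable in general.

## 1. The problem and previous work

Let $G$ be a connected undirected graph on a set $V$ of $n\ge2$ nodes, with distance $d$, diameter $D$ and closed balls $B(i,r)$. Write $\mu(U)=|U|/n$.

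Node $i$ holds an $L$-smooth function $f_i:\mathbb R^p\to\mathbb R$. The average $f=\frac1n\sum_i f_i$ satisfies $f(0)-\inf f\le\Delta$. The dimension $p$ is arbitrary, and the $f_i$ need not be similar. Node $i$ has an unbiased oracle for $\nabla f_i$ with variance at most $\sigma^2$ and fresh randomness at each call.

In each **round**, every node makes one oracle call and then sends arbitrary messages to its neighbours. Algorithms know $G$ and the parameters, and may share a random seed. Let $T_G$ be the least number of rounds in which some algorithm guarantees that every node outputs $\hat x$ with $\mathbb E\|\nabla f(\hat x)\|^2\le\epsilon^2$. Put
$$N=L\Delta/\epsilon^2,\qquad m=\sigma^2/\epsilon^2 .$$

Let $J=\mathbf 1\mathbf 1^\top/n$. We say $G$ has *gap* $\gamma$ if it supports a symmetric doubly stochastic matrix $W$ with $\|W-J\|\le1-\gamma$. The *transient time* is the number of rounds after which the centralized rate $1/\sqrt{nT}$ is reached. The symbols $c,C,\lesssim,\asymp$ refer to universal constants.

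The best previous results are these.

- Huang, Pu and Nedić [1] obtain transient time $O(n^{5/3}/\gamma)$ with a single-loop gossip method.
- Lu and De Sa [2] and Yuan et al. [3] prove $T_G\gtrsim N(m/n+\gamma^{-1/2})$ on paths and ring lattices. Their multi-gossip methods attain this up to logarithmic factors. This places the worst-case transient time between $n/\gamma$ and $\tilde O(n/\gamma)$. Recent convex results [4, 5] also leave logarithmic gaps.
- Every graph satisfies $T_G\lesssim N(m/n+D)$, and this is tight for *some* graph of each diameter [2].
- You and Pu [6] obtain transient time $O(n^7)$ on every topology, using spanning trees and their average depth.
- Tyurin and Richtárik [7] prove bounds for every graph in two neighbouring models, for zero-respecting algorithms. If only the average $f$ is $L$-smooth, the answer is $N(m/n+D)$. If all $f_i$ are equal, they determine the answer up to a factor $\log n$.
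- Expanders give logarithmic lower bounds in deterministic problems where the $f_i$ may be much less smooth than $f$; see [8] and the note on subdivided expanders cited there.

To my knowledge, neither the complexity of a general graph nor the exact dependence on $(n,\gamma)$ was known in the standard model above.

## 2. Results

Two graph quantities govern the answer. The first is the **sampling radius**
$$R(m)=\min\{r\in\mathbb Z_{\ge1}:\ r\,|B(i,r)|\ge m\text{ for at least half of the nodes }i\}.$$

The second comes from a semidefinite program in the spirit of Lovász's theta function. For integers $r\ge1$ let
$$\vartheta(r)=\max\big\{\langle\bar v,\bar w\rangle:\ \|v_i\|,\|w_i\|\le1,\quad \langle w_i,v_j\rangle=0\text{ whenever }d(i,j)<r\big\}.$$
Here $v_i,w_i$ are Euclidean vectors and bars denote averages over $V$. Thus $\vartheta(r)$ measures how well an average can be hidden from nodes that see only to distance less than $r$. Define
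$$\Phi=\max_r r\vartheta(r),\qquad \bar\Phi=\sum_{r\ge1}\vartheta(r),\qquad \kappa=\sqrt{1+\ln(\bar\Phi/\Phi)} .$$
Since $\vartheta(r)=0$ for $r>D$, we have $\kappa\le\sqrt{1+\ln(1+\ln D)}$. Also $\kappa\Phi\le\bar\Phi$.

**Theorem 1 (every network).** There is a universal $N_0$ such that, for every $G$, every $m\ge0$ and every $N\ge N_0$,
$$D+N\big(\Phi+R(m)\big)\ \lesssim\ T_G\ \lesssim\ D+N\big(\kappa\Phi+R(m)\big).$$
If $G$ is vertex-transitive, then $\kappa\lesssim1$.

**Theorem 2 (exact dependence on the gap).** Let $N\ge N_0$ and $n^{-2}\le\gamma\le\gamma_0$, where $\gamma_0>0$ is universal. Over $n$-node graphs with gap $\gamma$,
$$\max_G T_G\ \asymp\ \frac{\log(2+n\sqrt\gamma)}{\sqrt\gamma}+\frac{L\Delta\sigma^2}{n\epsilon^4}+\frac{L\Delta}{\epsilon^2\sqrt\gamma}\log\Big(2+\frac{\gamma\sigma^2}{\epsilon^2}\Big).$$

For transient times we follow the convention of treating $L,\Delta,\sigma$ as constants, and set them to $1$. Fix a sufficiently large universal constant $a$. Let $T_{\rm tr}(G)$ be the least $T_0\ge1$ such that, for every $T\ge T_0$, accuracy $\epsilon^2=a/\sqrt{nT}$ is achievable in $T$ rounds. For independent uniform nodes $i,j$, let
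$$\bar d=\mathbb E\,d(i,j),\qquad d_*=\max_r\ r\Pr[d(i,j)\ge r]\le\bar d .$$

**Theorem 3 (optimal transient time).** For all sufficiently large $n$ and every $G$,
$$n\,d_*^2\ \lesssim\ T_{\rm tr}(G)\ \lesssim\ n\min\{\kappa d_*,\bar d\}^2 .$$
On vertex-transitive graphs, $T_{\rm tr}\asymp nD^2$. Over the graphs of Theorem 2, the maximum is $\asymp n\gamma^{-1}\log^2(2+n\sqrt\gamma)$.

| Network | Optimal transient time |
|---|---|
| Ring | $n^3$ |
| Square torus | $n^2$ |
| Hypercube, or bounded-degree expander | $n\log^2n$ |
| Two equal cliques joined by an edge | $n$ |
| Clique with a pendant path of length $\sqrt n$ | $n$ |

Bounds based on the gap give at best $n^2$ for the fourth example. The diameter bound gives $n^2$ for the fifth.

**Theorem 4 (two variants).**

(a) Suppose $2\alpha(f-\inf f)\le\|\nabla f\|^2$ (the PL condition), and the goal is $\mathbb Ef(\hat x)-\inf f\le\epsilon$, where $\epsilon\le\Delta/16$. Put $N=L/\alpha\ge N_0$ and $m=\sigma^2/(\alpha\epsilon)$. Then Theorem 1 holds with its upper bound multiplied by $\log(\Delta/\epsilon)$.

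(b) In the setting of Theorem 1, suppose all nodes have the same function and oracle, and only one node of the algorithm's choice must output. Then the complexity is $\asymp N\min\{r\ge1: r\max_i|B(i,r)|\ge m\}$. This removes the $\log n$ gap of [7] for unit computation and edge times.

**Scope.** The lower bounds cover all algorithms, including gossip methods. For $N\ge Cn$, the proof of the bound $N(\Phi+R)$ also covers outputs computed from all nodes' data, such as the network average. The matching algorithm uses routing, signed weights and unrestricted message sizes, so it is not a single-loop gossip method. I do not know whether $\kappa$ can be removed on all graphs.

**Borrowed ideas.** The lower bound builds on zero-chains [9], on placing noise at the front of the chain [10], and on splitting a chain between distant nodes [11]. Its gradual release of dense hidden vectors is similar in spirit to the "dense weak hiding" of Peng et al. for finite sums. The upper bound uses gradient tracking with a small-gain analysis [12], and a Littlewood–Paley type estimate.

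## 3. The structure of an arbitrary network

The *range* of a matrix $M$ is the largest $d(i,j)$ with $M_{ij}\ne0$. Multiplying by $M$ takes that many rounds. The definition of $\vartheta$ gives
$$\mu(U)\mu(U')\le\vartheta(r)\ \text{ if }d(U,U')\ge r,\qquad\qquad \vartheta(r)\le\Pr[d(i,j)\ge r], \tag{1}$$
$$\vartheta(r)\le\|M-J\|\quad\text{if $M$ has range}<r. \tag{2}$$
For (2), note that $\sum_{i,j}M_{ij}\langle w_i,v_j\rangle=0$. By (1), $\Phi\ge\vartheta(1)\ge2/9$.

Fix $\delta=1/200$, and let $r_0$ be the least $r$ with $\vartheta(r)\le\delta^2$. Then $2\le r_0\le2\Phi/\delta^2$. For a probability measure $\nu$ on $V$, let $J_\nu$ be the averaging projection on $L^2(\nu)$.

**Lemma 5 (a fast core).** There are a probability measure $\nu$, with $\nu_i\ge1/(4n)$ for at least $7/8$ of the nodes, and a matrix $M_0$ on its support, of range less than $r_0$, such that
$$M_0J_\nu=J_\nu M_0=J_\nu,\qquad \|M_0-J_\nu\|_{L^2(\nu)}\le\tfrac12 .$$

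*Proof.* The program for $\vartheta(r_0)$ is strictly feasible: take the Gram matrix $I/2$. Semidefinite duality gives a matrix $A$ of range less than $r_0$, and numbers $b_i,b_i'\ge0$ with total sum at most $\delta^2$, such that
$$\langle x,(J-A)y\rangle_\mu\le\sum_i(b_ix_i^2+b'_iy_i^2)\quad\text{for all }x,y\in\mathbb R^V.$$
Take $y=\pm x$, symmetrize $A$, and put $c_i=n(b_i+b_i')$. Then
$$|\langle x,(J-A)x\rangle_\mu|\le\frac1n\sum_i c_ix_i^2,\qquad \bar c\le\delta^2 .$$

The set $U=\{i:c_i\le\delta\}$ has $\mu(U)\ge1-\delta$. The compressions of $A$ and $J$ to $U$ differ by at most $\delta$ in norm. So the compression of $A$ has one eigenvalue $\Lambda\ge1-2\delta$, and all others lie in $[-\delta,\delta]$.

Let $\phi$ be its top eigenvector, extended by zero, with $\|\phi\|_\mu=1$ and $\bar\phi\ge0$. Then $\bar\phi^2=\langle\phi,J\phi\rangle_\mu\ge1-3\delta$, so $\|\phi-\mathbf 1\|_\mu^2\le6\delta$. Hence $\mu\{\phi<1/2\}\le24\delta<1/8$.

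Set $\nu_i=\phi_i^2/n$ and $(M_0)_{ij}=A_{ij}\phi_j/(\Lambda\phi_i)$. Multiplication by $\phi$ is an isometry from $L^2(\nu)$ onto $L^2(\operatorname{supp}\phi,\mu)$. It carries $M_0$ to the compression of $A/\Lambda$, and $J_\nu$ to the projection onto $\phi$. The claims follow. ∎

If $G$ is vertex-transitive, average $A$ and $c$ over its automorphisms. Then $U=V$, $\phi=\mathbf 1$ and $\nu=\mu$. Applying (2) to $M_0^k$ gives $\vartheta(kr_0)\le2^{-k}$. Since $\vartheta$ is nonincreasing, $\bar\Phi\le2r_0\lesssim\Phi$. This proves that $\kappa\lesssim1$ on such graphs.

Write $R=R(m)$. Call $s$ a *station* if $\nu_s\ge1/(4n)$ and $R|B(s,R)|\ge m$. At least $3/8$ of the nodes are stations. Let
$$\omega=\max\{\mu(U)\,d(U,U'):\ U\neq\emptyset,\ \mu(U')\ge1/4\}.$$

**Lemma 6.** There is a map $\pi$ from nodes to stations, at most 8-to-1, such that $\ell_i=d(i,\pi(i))$ satisfies
$$\mu\{i:\ell_i\ge r\}\le\min\{4\vartheta(r),\ \omega/r\}\quad\text{for all }r\ge1. \tag{3}$$
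Moreover, $\Phi\lesssim r_0+\omega$.

*Proof.* Give each station capacity 8. In stages $r=1,2,\dots,D+1$, assign unassigned nodes to non-full stations at distance less than $r$ for as long as possible. The non-full stations always have measure at least $3/8-1/8=1/4$. After stage $r$ they are at distance at least $r$ from every unassigned node. Now (3) follows from (1) and the definition of $\omega$.

For a family $(z_i)_{i\in V}$ define
$$(\pi_*z)_s=\frac1{n\nu_s}\sum_{\pi(i)=s}z_i .$$
Its $\nu$-mean is $\bar z$. Each entry has at most 8 terms, with coefficients at most 4.

Let $(v,w)$ be optimal for $\vartheta(r)$. Set $v_i=w_i=0$ wherever $\ell_i\ge r/3$. By (3), this changes the objective by at most $6\omega/r$. For $k=\lfloor r/(3r_0)\rfloor$ we have $\langle\pi_*w,M_0^k\pi_*v\rangle_\nu=0$, because only pairs at distance less than $r$ contribute. So the modified objective is at most $32^2\,2^{-k}$. Therefore
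$$r\vartheta(r)\le6\omega+1024\,r\,2^{-k}\lesssim\omega+r_0.\qquad∎$$

## 4. The upper bound in Theorem 1

The core runs gradient tracking. Each node supplies gradients to its station, with a delay that depends on $\ell_i$.

### The algorithm

Choose a maximal set of stations at pairwise distance greater than $2R$. Their $R$-balls are disjoint, so their number $q$ satisfies $qm\le nR$. Group all stations by the nearest chosen one. This gives $q$ cells of diameter at most $4R$.

Let $Q$ take $\nu$-averages within each cell and act as the identity on non-stations. Put $M=M_0Q$. Then $MJ_\nu=J_\nu M=J_\nu$, $\|M-J_\nu\|\le\frac12$, and $M$ has range at most $r_0+4R$.

Let $h=\lceil C_1(\kappa\Phi+R)\rceil$, with $C_1\ge1$ large enough that $h\ge r_0+4R$. An *epoch* is $5h$ rounds. Let $\tau_i$ be the least element of $\{1,2,4,\dots\}$ with $\ell_i\le\tau_ih$. For a sequence $z=(z_t)$ in $\mathbb R^p$ and $\tau=\tau_i$, define
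$$\Gamma_{i,t}[z]=\nabla f_i(2z_{t-\tau}-z_{t-2\tau})+\nabla f_i(z_{t-\tau})-\nabla f_i(2z_{t-2\tau}-z_{t-3\tau}).$$
The first term evaluates the gradient at a prediction of $z_t$. The other two add back the error of an earlier prediction.

At the start of epoch $t$, each $s\in\operatorname{supp}\nu$ holds an iterate $x_{t,s}$, with $x_t=0$ for $t\le0$. At the start of epoch $t-\tau_i$, station $\pi(i)$ sends node $i$ the three points in $\Gamma_{i,t}[x_{\cdot,\pi(i)}]$. Node $i$ estimates each gradient from $h$ fresh samples and returns the result $\hat\Gamma_{i,t}$. This takes at most $2\ell_i+3h\le5\tau_ih$ rounds, so the result is available in epoch $t$. Requests arrive $5h$ rounds apart, so their sampling periods do not overlap.

With $\hat g_t=\pi_*\hat\Gamma_{\cdot,t}$ and a step size $\eta$, the core computes, for $t=0,\dots,K-1$,
$$y_t=M(y_{t-1}+\hat g_t-\hat g_{t-1}),\qquad x_{t+1}=Mx_t-\eta y_t,\qquad\text{starting from } y_{-1}=J_\nu\hat g_{-1}.$$
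Let $\bar x_t,\bar y_t$ be the $\nu$-means. All nodes output $\bar x_t$ for one uniformly random $t\in\{0,\dots,K-1\}$.

Computing $y_{-1}$ by flooding, running the $\max_i\tau_i$ epochs before time $0$, and flooding the output take $O(D+h)$ rounds. The total is $O(D+Kh)$ rounds.

### The effect of the delays

**Lemma 7.** If $z_t=0$ for $t\le0$, then
$$\sum_{t<K}\Big\|\frac1n\sum_i\Gamma_{i,t}[z]-\nabla f(z_t)\Big\|^2\le CL^2\sum_{t<K}\|z_t-z_{t-1}\|^2 .$$

*Proof.* Hold $z$ constant after time $K-1$. This changes neither side. Let $\mathcal V$ be the $\ell^2$ norm of the increments $z_t-z_{t-1}$.

Put $p_j=\mu\{i:\tau_i=2^j\}$ and $F_j=\frac1n\sum_{\tau_i=2^j}f_i$, which is $p_jL$-smooth. For $j\ge1$, $\tau_i=2^j$ implies $\ell_i>2^{j-1}h$. So (3) gives
$$\max_{j\ge1}2^jp_j\le8\Phi/h,\qquad \sum_{j\ge1}2^jp_j\le8\bar\Phi/h. \tag{4}$$

Define the finitely supported sequences
$$e_{j,t}=\nabla F_j(z_t)-\nabla F_j(2z_{t-2^j}-z_{t-2^{j+1}}).$$
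Up to sign, the error to be bounded is $\sum_j(e_{j,t}-e_{j,t-2^j})$. By smoothness,
$$\|e_{j,t}-e_{j,t-1}\|_{\ell^2}\le4p_jL\mathcal V. \tag{5}$$
This handles $j=0$. From now on $j\ge1$.

Take Fourier transforms in $t$, and write $u=|1-e^{\mathrm i\theta}|$. The sequence $z_t-2z_{t-\tau}+z_{t-2\tau}$ is obtained from the increments of $z$ by a multiplier of modulus
$$|1-e^{\mathrm i\tau\theta}|^2/u\le\tau\min\{\tau u,\ 4/(\tau u)\}.$$
The squares of these minima have a bounded sum over $\tau=2^j$, uniformly in $u$. Smoothness, Parseval's identity and (4) give
$$\Big(\sum_j\|e_j\|_{\ell^2}^2\Big)^{1/2}\le CL\mathcal V\Phi/h. \tag{6}$$

The transform of the error has norm at most $\sum_j\min\{2,2^ju\}\|\hat e_j(\theta)\|$. Split this sum at $2^ju=\bar\Phi/\Phi$, and apply Cauchy–Schwarz to the lower part. The sum is at most
$$C\kappa\Big(\sum_j\|\hat e_j(\theta)\|^2\Big)^{1/2}+\frac{2\Phi}{\bar\Phi}\sum_j2^j\,u\|\hat e_j(\theta)\| .$$
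By (6), the first term has $L^2$ norm at most $CL\mathcal V\kappa\Phi/h$. By (5) and (4), the second has $L^2$ norm at most $64L\mathcal V\Phi/h$. Since $h\ge\kappa\Phi$, the lemma follows. ∎

### Convergence

Write $\hat g_t=g_t+\xi_t$, where $g_t$ uses exact gradients. Given $\hat g_{-1},\dots,\hat g_{t-1}$, the entries of $\xi_t$ are independent and centred. They vanish off the stations and satisfy $\nu_s\mathbb E\|\xi_{t,s}\|^2\le96\sigma^2/(nh)$. Each cell therefore contributes at most $96\sigma^2/(nh)$ to $\mathbb E\|Q\xi_t\|_\nu^2$. Using $qm\le nR$,
$$\mathbb E\|J_\nu\xi_t\|_\nu^2\le\mathbb E\|M\xi_t\|_\nu^2\le\mathbb E\|Q\xi_t\|_\nu^2\le96\epsilon^2R/h .$$

Use the norm $\|z\|_*^2=\sum_{t=0}^{K-1}\mathbb E\|z_t\|_\nu^2$, and put
$$X=\|x-\bar x\|_*,\qquad Y=\|y-\bar y\|_*,\qquad H=\|\bar y\|_*,\qquad \Sigma^2=96K\epsilon^2R/h .$$
By induction $\bar y_t=J_\nu\hat g_t$, and $\bar x_{t+1}=\bar x_t-\eta\bar y_t$.

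Each $\Gamma_i$ is causal, shift-invariant and $7L$-Lipschitz in $\ell^2$. Hence
$$\|g_t-g_{t-1}\|_*\le224L\|x_t-x_{t-1}\|_*\le224L(\eta H+2X).$$
Subtract the means from the two recursions and use $\|M-J_\nu\|\le\frac12$. This gives
$$X\le2\eta Y,\qquad Y\le224L(\eta H+2X)+4\Sigma .$$
If $\eta L$ is a small enough constant, it follows that $LX\le C(\eta LH+\Sigma)$.

The error $\bar y_t-\nabla f(\bar x_t)$ has three parts:

- The noise has norm at most $\Sigma$.
- Replacing $x_{\cdot,\pi(i)}$ by $\bar x$ in each $\Gamma_i$ costs at most $224LX$.
- The remainder has norm at most $CL\eta H$, by Lemma 7 applied to each sample path.

So $\|\bar y-\nabla f(\bar x)\|_*\le C(\eta LH+\Sigma)$. Smoothness of $f$ gives
$$f(\bar x_{t+1})\le f(\bar x_t)-\tfrac\eta2\|\nabla f(\bar x_t)\|^2-\tfrac\eta2(1-\eta L)\|\bar y_t\|^2+\tfrac\eta2\|\bar y_t-\nabla f(\bar x_t)\|^2 .$$
Sum over $t$ and take expectations. For $\eta=c/L$ the coefficient of $H^2$ is negative, so
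$$\frac1K\sum_{t=0}^{K-1}\mathbb E\|\nabla f(\bar x_t)\|^2\le\frac{CL\,(f(0)-\inf f)}K+\frac{C\epsilon^2R}{h}. \tag{7}$$
Here $C$ does not depend on $C_1$. Take $C_1\ge2C$ and $K=\lceil2CN\rceil$. The upper bound follows. ∎

## 5. The lower bound in Theorem 1

### From hidden averages to hard functions

Fix vectors $v_i\in\mathbb R^q$ with $\|\bar v\|=1$ and $\|v_i\|\le\beta$. Fix a set $S\subseteq V$ with $\mu(S)\ge1/\beta$, an integer $r\ge1$, and $\rho\in(0,\frac12]$. Put $\varsigma^2=c_0\rho^4m$, where $c_0\le1$ is a small universal constant.

Let $z\sim\mathcal N(0,I_q)$. We say that $v$ *hides its mean from $S$* if the following holds for every $i\in S$. Suppose that $\langle z,v_j\rangle$ is observed $r-1$ times for each $j$ with $d(i,j)<r$, with independent $\mathcal N(0,\varsigma^2)$ errors. Then the conditional variance of $\langle z,\bar v\rangle$ is at least $4\rho^2$.

**Proposition 8.** If $v$ hides its mean from $S$, then
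$$T_G\ge r\lfloor c_0\rho^4N/\beta\rfloor .$$
This holds even if the output may depend on everything that all nodes have seen.

*Proof.* Let $K=2\lfloor c_0\rho^4N/\beta\rfloor$. We may assume $K>0$.

**The functions.** The variable is $x=(x_1,\dots,x_K)\in(\mathbb R^p)^K$. We let $p\to\infty$ with everything else fixed. All probability limits below are uniform over algorithms.

Let $Z_1,\dots,Z_K$ be independent $p\times q$ matrices with independent $\mathcal N(0,1/p)$ entries. The $k$-th *secret* is $u_k=Z_k\bar v$. Define *shares* $g_{k,i}$ and weights $c_{k,i}$ by
$$k\text{ odd: }\ c_{k,i}=1,\ \ g_{k,i}=Z_kv_i;\qquad\quad k\text{ even: }\ c_{k,i}=\frac{\mathbf 1_S(i)}{\mu(S)},\ \ g_{k,i}=c_{k,i}u_k .$$
In both cases the shares average to $u_k$ and the weights average to $1$.

Fix a smooth nonincreasing $\psi$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Set $\psi_0=1$ and $\psi_k(x)=\psi(\|x_k-u_k\|/\rho)$.

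Fix a smooth $\chi$ with $0\le\chi'\le1$ that is the identity on $[0,3]$ and constant on $[4,\infty)$. Let $P(y)=\chi(\|y\|)y/\|y\|$. Then $P$ is the identity on the ball of radius 3, it is 1-Lipschitz, and $\|P\|\le4$. Its second derivative is bounded independently of $p$. Define
$$f_i(x)=\tfrac12\|x\|^2-\sum_{k=1}^K\psi_{k-1}(x)\big(\langle g_{k,i},P(x_k)\rangle+8c_{k,i}\big).$$
The average is
$$f(x)=\tfrac12\|x\|^2-\sum_{k=1}^K\psi_{k-1}(x)\big(\langle u_k,P(x_k)\rangle+8\big). \tag{8}$$

With probability tending to one, $\|Z_k\|\le2$ for all $k$. On this event the following three facts hold.

1. Each $f_i$ is $L_0$-smooth with $L_0=C\beta/\rho^2$, since each summand involves only two adjacent blocks.
2. The brackets in (8) lie in $[0,16]$, so $f(0)-\inf f\le16K$.
3. If $\|x_k-u_k\|>\rho/2$ for some $k$, then $\|\nabla f(x)\|\ge\rho/2$.

To prove fact 3, take the first such $k$, so that $\psi_{k-1}(x)=1$. If $\|x_k\|\le3$, then $\nabla_{x_k}f=(1+\lambda)(x_k-u_k)$, where $\lambda$ comes from differentiating $\psi_k$. We have $\lambda\ge0$ because $\psi'\le0$ and the brackets are nonnegative. If $\|x_k\|>3$, then $\psi_k$ vanishes near $x$, so
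$$\|\nabla_{x_k}f\|\ge\|x_k\|-2>1. \tag{9}$$
Inequality (9) holds for any value of $\psi_{k-1}(x)$.

**The oracle.** Say that $x$ *hits* $k$ if $\|x_k-u_k\|<\rho$. Every point hits $0$. Each call draws fresh independent $\zeta_1,\dots,\zeta_K\sim\mathcal N(0,I_p/p)$. Let $l$ be the largest index hit by the query. Node $i$ receives the formula for $\nabla f_i(x)$ with $g_{l+1,i}$ replaced by $g_{l+1,i}+\varsigma\zeta_{l+1}$. If $l=K$, it receives the exact gradient. The gradient is affine in each share, so this oracle is unbiased. Its variance is at most $C\varsigma^2/\rho^2$.

For the analysis, define the oracle *capped at $l$* by replacing $\psi_k$ with $0$ and ignoring hits of $k$, for all $k>l$. It agrees with the true oracle on every query that hits no index above $l$. Apart from the query, its answer at node $i$ depends only on
$$Z_1,\dots,Z_l,\qquad \zeta_1,\dots,\zeta_l,\qquad\text{and the noisy share }g_{l+1,i}+\varsigma\zeta_{l+1}.$$

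We use one Gaussian fact. A Gaussian vector with covariance $s^2I_p/p$, where $s\ge2\rho$, lies in a given ball of radius $\rho$ with probability at most $\Pr[\chi_p^2\le p/4]=o(1)$. This follows from Anderson's inequality.

**Claim.** For $1\le j\le K/2$, with probability $1-o(1)$, no query in the first $jr$ rounds hits an index $\ge2j$. The same holds for any prescribed function of the seed and the full transcript of those rounds.

We use induction. The statement about queries is vacuous for $j=0$. Assume it for $j$, and put $k=2j+1$.

*Step A: up to round $(j+1)r$, no node of $S$ hits an index $\ge k$.* Fix $i\in S$ and consider the node–time pairs
$$\mathcal C=\{(i',t):\ jr<t\le(j+1)r-d(i,i')\}.$$
By the triangle inequality, a query in $\mathcal C$ is determined by the seed, the answers of the first $jr$ rounds, and strictly earlier answers in $\mathcal C$.

Run the algorithm with the oracle capped at $2j-1$ during the first $jr$ rounds, and at $2j$ afterwards. Condition on the seed, on $Z_1,\dots,Z_{2j}$, on all noise vectors of index at most $2j$, and on the noisy shares $g_{k,i'}+\varsigma\zeta_k$ at the pairs of $\mathcal C$ with $t<(j+1)r$. This determines every query in $\mathcal C$.

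These shares come from nodes at distance less than $r$ from $i$, with at most $r-1$ per node. The rows of $Z_k$ are independent and identically distributed. So by the hiding hypothesis, $u_k$ is conditionally Gaussian with covariance $s^2I_p/p$ for some $s\ge2\rho$. The later secrets are independent of the conditioning.

A union bound shows that, with probability $1-o(1)$, no query of the capped run in $\mathcal C$ hits an index $\ge k$. On this event and that of the induction hypothesis, the capped and true runs agree in the first $jr$ rounds and on $\mathcal C$, by induction on time. A union bound over $i\in S$ completes Step A.

*Step B: up to round $(j+1)r$, no node hits an index $\ge k+1$.* Run the algorithm with the oracle capped at $2j$ on $S$ and at $k$ outside $S$. Since $k+1$ is even, $g_{k+1,i}=0$ outside $S$. So this whole run is independent of $u_{k+1},\dots,u_K$. With probability $1-o(1)$, neither its queries nor the prescribed function of its transcript hit an index $\ge k+1$. On this event and that of Step A, it agrees with the true run up to round $(j+1)r$, again by induction on time. This proves the claim.

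**Conclusion.** Take $j=K/2$ and $p$ large. By averaging, there are fixed matrices with $\|Z_k\|\le2$ for which the output after $rK/2$ rounds misses $K$ with probability at least $1/2$. By fact 3, such an output has gradient norm at least $\rho/2$.

Now replace $f_i(x)$ by
$$\frac{b^2L_0}{L}\,f_i\Big(\frac{Lx}{bL_0}\Big),\qquad b=\frac{4\epsilon}\rho . \tag{10}$$
These functions are $L$-smooth, and their gradients are multiplied by $b$. For small $c_0$, the initial gap is at most $CK\beta\epsilon^2/(\rho^4L)\le\Delta$, and the variance is at most $C\epsilon^2\varsigma^2/\rho^4\le\sigma^2$. The output satisfies $\mathbb E\|\nabla f(\hat x)\|^2\ge2\epsilon^2$. ∎

### Four obstructions

**Diameter.** In dimension one, give every node $\frac L2x^2$, and add $\pm2n\epsilon x$ at one end of a diameter. Then $f'(x)=Lx\pm2\epsilon$, and the initial gap is $2\epsilon^2/L\le\Delta$. In fewer than $D$ rounds the other end cannot learn the sign. For one of the signs its expected squared gradient is at least $4\epsilon^2$. Hence $T_G\ge D$.

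It follows that whenever $r\le D$, Proposition 8 gives $2T_G\ge c_0\rho^4Nr/\beta$.

**Distant sets.** Let $U,U'$ attain $\omega$. Take
$$v_i=\mathbf 1_U(i)/\mu(U),\qquad S=U',\qquad r=d(U,U'),\qquad \beta=4/\mu(U),\qquad \rho=\tfrac12 .$$
All observations are pure noise, so the mean is hidden. Thus $T_G\gtrsim N\omega$.

**Shared secrets.** Let $r=r_0-1\le D$, and let $(v,w)$ be optimal for $\vartheta(r)>\delta^2$. Then $\delta^2\le\|\bar v\|\le1$, and the set
$$S=\{i:\langle\bar v,w_i\rangle\ge\delta^2/2\}$$
has measure at least $\delta^2/2$. For $i\in S$, the variable $\langle z,w_i\rangle$ is independent of all the observations. So $\langle z,\bar v\rangle$ has conditional variance at least $\delta^4/4$. Apply Proposition 8 to $v/\|\bar v\|$, with $\beta=2/\delta^2$ and $\rho=\delta^2/4$. Thus $T_G\gtrsim Nr_0$.

**Noise.** Take $v_i=1$, $\rho=\frac14$ and $\beta=2$. Put $c_1=c_0\rho^4$ and
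$$S=\{i:(R-1)|B(i,R-1)|\le m\},\qquad r=1+\lfloor c_1(R-1)\rfloor\ge c_1R/2 .$$
By minimality of $R$, $\mu(S)\ge\frac12$. A node of $S$ has at most $c_1m=\varsigma^2$ observations, so the conditional variance is at least $\frac12$. Thus $T_G\gtrsim NR$ for $N\ge N_0$.

By Lemma 6, $\Phi\lesssim r_0+\omega$. These four bounds therefore complete the proof of Theorem 1. ∎

## 6. Proofs of the consequences

### Proof of Theorem 2

*Upper bound.* Let $\tau=\lceil\gamma^{-1/2}\rceil\le n$. The Chebyshev polynomial of degree $s$ in $W$ gives a symmetric matrix $M_s$ of range at most $s$, with $M_s\mathbf 1=\mathbf 1$ and $\|M_s-J\|\le2e^{-s/\tau}$. By (2), $\kappa\Phi\le\bar\Phi\lesssim\tau$.

Let $U=B(i,\tau)$ and $U^+=B(i,\tau+s)$. Then $|U|\ge\tau$, and
$$\mu(U)=\langle\mathbf 1_{U^+},M_s\mathbf 1_U\rangle_\mu\le\mu(U)\mu(U^+)+2e^{-s/\tau}\sqrt{\mu(U)\mu(U^+)} .$$
So either $|U^+|>n/2$ or $|U^+|\ge\tau e^{2s/\tau}/16$. It follows that
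$$D\lesssim\tau\log(2+n/\tau),\qquad R(m)\lesssim m/n+\tau\log(2+m/\tau^2). \tag{11}$$
Now apply Theorem 1.

*Lower bound.* Let $\ell=\lfloor c\gamma^{-1/2}\rfloor$, with $c$ and $\gamma_0$ small enough that $1\le\ell\le n/6$. Cubic expanders exist for every even order at least 4. So we can subdivide the edges of one into paths of lengths in $[\ell,3\ell]$ to obtain exactly $n$ nodes.

We check the gap. For $x\in\mathbb R^V$ let $\mathcal E=\sum_{\text{edges }ij}(x_i-x_j)^2$, and let $x^\circ$ be the mean of $x$ over the branch vertices. Expansion and Cauchy–Schwarz along each path give $\sum_{\text{branch }i}(x_i-x^\circ)^2\lesssim\ell\mathcal E$. A second use of Cauchy–Schwarz along the paths gives $\sum_i(x_i-x^\circ)^2\lesssim\ell^2\mathcal E$. So $W=I-\frac16\mathrm{Laplacian}$ has gap $\gamma$ when $c$ is small.

This graph has $\Phi\gtrsim\ell$. For bounded $\ell$ this follows from $\Phi\ge2/9$. Otherwise apply (1) to the nodes within $\ell/8$ of a branch vertex and the nodes at least $\ell/4$ from all branch vertices.

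Also $|B(i,r)|\le C\ell\,2^{r/\ell}$ for all $i$ and $r$. Together with $R\ge m/n$ and $d_*\ge\Phi$, this gives
$$D\ge d_*\gtrsim\ell\log(2+n/\ell),\qquad \Phi+R(m)\gtrsim m/n+\ell\log(2+m/\ell^2). \tag{12}$$
Apply Theorem 1. ∎

### Proof of Theorem 3

At horizon $T$ we have $N=m=\sqrt{nT}/a$, so $Nm/n=T/a^2$. For large $n$, $N\ge N_0$ for all $T\ge1$.

*Upper bound.* Let $d^+=\min\{\kappa d_*,\bar d\}\ge d_*\ge\frac12$. By (1), $\Phi\le d_*$ and $\bar\Phi\le\bar d$, so $\kappa\Phi\le d^+$.

Since $\Pr[d(i,j)\ge4d_*]\le\frac14$, at least half of the nodes have $|B(i,4d_*)|\ge n/2$. Hence $R\lesssim d_*+m/n$. Theorem 1 gives
$$T_G\le C\big(n+d^+\sqrt{nT}/a+T/a^2\big).$$
This is at most $T$ once $a$ is large and $T\ge C'n(d^+)^2$.

*Lower bound.* Suppose $T_G\le T$. Theorem 1 gives $\Phi+R\le a'm/n$ for a constant $a'$. Some ball $U=B(i,R)$ has $|U|\ge m/R\ge n/a'$.

If $d(j,j')\ge r\ge4R$, then $j$ or $j'$ is at distance at least $r/4$ from $U$. By (1), $\Pr[d(j,j')\ge r]\le8a'\Phi/r$. Therefore
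$$d_*\le4R+8a'\Phi\lesssim m/n\asymp\sqrt{T/n},$$
which says $T\gtrsim nd_*^2$.

In a vertex-transitive graph, a ball of radius less than $D/2$ contains at most half of the nodes. So $D/4\le d_*\le\bar d\le D$. The statement about the gap follows from (11) and (12). ∎

### Proof of Theorem 4

**(a)** For the upper bound, restart the algorithm. Suppose the current expected gap is at most $\Delta'$, where $\Delta'>\epsilon$. Apply (7) with squared accuracy $\alpha\Delta'$ and $K\asymp L/\alpha$. By the PL condition, the new expected gap is at most $\Delta'/2$. Each of the $\lceil\log_2(\Delta/\epsilon)\rceil$ stages takes $O(D+N(\kappa\Phi+R(m)))$ rounds.

For the lower bound, we show that (8) satisfies the PL condition. Its $k$-th summand,
$$\tfrac12\|x_k\|^2-\psi_{k-1}(x)\big(\langle u_k,P(x_k)\rangle+8\big),$$
is at least $-\frac12\|u_k\|^2-8$, with equality at $x=(u_1,\dots,u_K)$. It exceeds this minimum by at most $\frac12\|x_k\|^2+10$. With (9), this gives
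$$f-\inf f\le15K+5\|\nabla f\|^2 .$$
If $\|x_k-u_k\|\le\rho/2$ for all $k$, then $f-\inf f=\frac12\|\nabla f\|^2$. Otherwise $\|\nabla f\|\ge\rho/2$. So $f$ is PL with constant $c\rho^2/K$.

Take $K=4\lfloor c'\rho^4N/\beta\rfloor$ with $c'$ small, and assume $K>0$. Choose $b$ in (10) so that $b^2L_0/L=\epsilon/K$. The scaled function is $\alpha$-PL and has initial gap at most $16\epsilon$. The oracle variance is at most $C\alpha\epsilon\varsigma^2/\rho^4\le\sigma^2$ for small $c_0$.

By the Claim, after $rK/4$ rounds the output hits no index $\ge K/2$, with probability at least $\frac12$. In that case $K/2$ summands each exceed their minimum by at least 8, so the scaled gap is at least $4\epsilon$. Thus Proposition 8 holds with the new $N$ and $m$.

The diameter argument applies with $f'(x)=Lx\pm2\sqrt{L\epsilon}$. The other three obstructions are unchanged.

**(b)** Let $R^*$ be the stated minimum. For the upper bound, run minibatch SGD with step size $1/L$ from the centre of a largest $R^*$-ball. A batch of $\max\{1,\lceil2m\rceil\}$ samples takes $O(R^*)$ rounds, and $O(N)$ steps suffice.

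For the lower bound, use the noise obstruction with $S=V$ and $R^*$ in place of $R$. All nodes then have the same function and the same oracle. ∎
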